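# A short proof of Steinberg's factorization of the determinant of a commutative semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg factored the determinant of the multiplication table of a finite commutative semigroup into explicit linear forms. We give a short proof of his full formula, including the multiplicities, the constant, the sign and the vanishing conditions. It uses only linear algebra and the orthogonality of characters of finite abelian groups.

## 1. Introduction

The determinant of a finite semigroup $S$ is
$$\theta_S=\det[x_{uv}]_{u,v\in S},$$
where the $x_u$ are variables. Dedekind factored it for abelian groups (see [1]), Wilf [8] and Lindström [2] for lattices and semilattices, and Wood [9] for commutative chain rings. The main theorem of Steinberg's paper [7, Theorem 6.14] contains these results: it factors $\theta_S$ for every finite commutative semigroup.

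To my knowledge, Steinberg's proof is the only one in the literature. Shahzamanian extended the theory to semigroups with commuting idempotents [5] and adapted Steinberg's argument to finite fields [6].

That argument has three stages.

1. It decomposes $\mathbb CS$ into contracted algebras of Rees quotients.
2. It decomposes each of these into twisted contracted algebras of further quotient monoids.
3. It computes the determinant of each twisted algebra, using the socle theorem for Frobenius algebras and an analysis of the zeros of irreducible factors.

**What is new.** The theorem is Steinberg's, and our contribution is a simpler proof. It rests on two observations.

* We use spaces of *functions* on $S$, defined by eigenvalue equations for translations. Translations commute, so these spaces are automatically invariant, and invariance alone block-diagonalizes the multiplication table. No quotient, cocycle or algebra isomorphism has to be constructed. This replaces stages 1 and 2 (Lemma 1).
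* The determinant of each block follows from a symmetric identity comparing two functions, proved in a few lines. This replaces stage 3 and removes all use of the theory of Frobenius algebras and of polynomial factorization (Lemma 2).

**Borrowed ideas.** The base change in §3.4 is the one underlying [7], and its determinant is found by orthogonality, as it is there. Its two factors go back to Wilf and Lindström and to Dedekind and Wood. It is classical that two nondegenerate associative forms differ by a multiplication operator; Murray [4, §6] uses this to compare their determinants on a local algebra. Identity (5) is modelled on the confluent Vandermonde factorization of a Hankel matrix (compare [3]). No result from these papers is used in the proof.

## 2. The theorem

Let $S$ be a finite commutative semigroup and $E$ its set of idempotents. The set $E$ is closed under products, and every element of $S$ has a power in $E$. We say that $q$ *fixes* $s$ if $qs=s$. In that case $q$ fixes every multiple of $s$.

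Suppose that $S^2=S$. We set up Steinberg's notation and check that it makes sense.

**The order.** Write a given $s\in S$ as a product of $|S|+1$ elements. Two initial subproducts coincide, say $p=pq$. So $q$ fixes $s$, and so does the idempotent power of $q$. Let $s^+$ be the product of all the idempotents that fix $s$.

Write $t\le u$ if $t\in Eu$. This relation is reflexive and transitive. It is also antisymmetric: if $t=eu$ and $u=ft$ with $e,f\in E$, then $f$ fixes $u$ and hence $t$, so $u=t$. For idempotents, $f\le e$ means $fe=f$, so $s^+$ is the least idempotent fixing $s$.

If $t=fu$ with $f\in E$, then $f$ fixes $t$, so $t=t^+fu=t^+u$. Thus
$$t\le u\iff t=t^+u. \tag{1}$$

Let $Z$ be the $S\times S$ matrix with $Z_{t,u}=1$ if $t\le u$ and $Z_{t,u}=0$ otherwise. It is unitriangular in a suitable ordering of $S$. The Möbius function is $\mu(t,u)=(Z^{-1})_{t,u}$.

**The orbits.** For $e\in E$, let $G_e$ be the group of units of the monoid $eS$, and let
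$$H_e=\{s\in S:s^+=e\}\subseteq eS.$$
The group $G_e$ acts on $eS$. It preserves $H_e$, because $s$ and $gs$ are multiples of each other. Fix a set $T_e$ of representatives for the orbits in $H_e$, with $e\in T_e$. The orbit of $e$ is $G_e$, so the other representatives are nonunits of $eS$. Hence
$$\text{every }t\in T_e\setminus\{e\}\text{ has an idempotent power }f<e. \tag{2}$$

**The characters.** For a character $\chi\in\widehat{G_e}$, let $T_\chi$ be the set of $s\in T_e$ whose stabilizer in $G_e$ lies in $\ker\chi$. It contains $e$. Call $z\in T_\chi$ *annihilating* if
$$zt\notin G_eT_\chi\quad\text{for all }t\in T_\chi\setminus\{e\}.$$

Any $z\in T_\chi$ with $|zS|$ minimal is annihilating. Indeed, suppose that $zt\in G_eT_\chi$ with $t\in T_\chi\setminus\{e\}$. Minimality gives $ztS=zS$. Iterating gives $zfS=zS$ with $f$ as in (2). Since $z\in zS$, the idempotent $f$ fixes $z$, contrary to $z^+=e$.

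Fix an annihilating element $z_\chi$. Define a $T_\chi\times T_\chi$ matrix and a linear form by
$$
A(\chi)_{s,t}=\begin{cases}\chi(g)&\text{if }st=gz_\chi,\ g\in G_e,\\ 0&\text{if }st\notin G_ez_\chi,\end{cases}
\qquad
\ell_\chi=\sum_{g\in G_e}\overline{\chi(g)}\sum_{t\le gz_\chi}\mu(t,gz_\chi)\,x_t .
$$
The stabilizer condition makes $A(\chi)$ well defined. Finally, let $2N$ be the sum of $|T_\chi|$ over all non-real characters $\chi$ of all the groups $G_e$.

**Theorem (Steinberg).** *Let $S$ be a finite commutative semigroup.*

*(a) If $S^2\ne S$, then $\theta_S=0$.*

*(b) If $S^2=S$, then*
$$
\theta_S=(-1)^N\prod_{e\in E}\ \prod_{\chi\in\widehat{G_e}}
\Bigg(\prod_{s\in T_\chi}\frac{|G_es|}{|G_e|}\Bigg)\det A(\chi)\cdot\ell_\chi^{\,|T_\chi|}. \tag{3}
$$

*(c) If $S^2=S$, then $\theta_S=0$ unless every $T_\chi$ has exactly one annihilating element.*

This is [7, Theorem 6.14], with the sign given in [7, Remark 6.11]. There $T_\chi$ and $z_\chi$ are called $T_{e,\chi}$ and $s_\chi$, and annihilating elements are defined in a monoid $(\widetilde H_e^0/I_\chi)/G_e$. The nonzero elements of that monoid are the orbits $G_es$ with $s\in T_\chi$, and $G_es\cdot G_et$ is zero exactly when $st\notin G_eT_\chi$. So the two definitions agree.

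## 3. The proof

It suffices to treat complex values of the variables, so we regard $x$ as a function in $\mathbb C^S$. For $t\in S$, define the *translation* $\tau_t$ on $\mathbb C^S$ by
$$(\tau_tw)(u)=w(tu).$$
Since $\tau_s\tau_t=\tau_{st}$, all translations commute.

### 3.1. Proof of (a)

Suppose that $\theta_S(x)\neq0$. Then the rows $\tau_tx$ of the matrix $[x(tu)]$ form a basis of $\mathbb C^S$. So $x=Lx$ for some linear combination $L$ of translations. As $L$ commutes with each $\tau_t$, it fixes this basis and is the identity. But every translation kills the indicator function of a point outside $S^2$. Hence there is no such point. $\square$

From now on $S^2=S$.

### 3.2. An invariant space for each character

Fix $e\in E$ and $\chi\in\widehat{G_e}$, and put
$$
V_\chi=\{w\in\mathbb C^S:\ \tau_gw=\chi(g)w\text{ for }g\in G_e,\quad \tau_fw=0\text{ for idempotents }f<e\}.
$$
Because translations commute, $V_\chi$ is invariant under all of them. For $s\in T_\chi$, define
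$$
\varphi_{\chi,s}(u)=\begin{cases}\chi(g)&\text{if }eu=gs,\ g\in G_e,\\0&\text{if }eu\notin G_es.\end{cases}
$$

**Lemma 1.** *The functions $\varphi_{\chi,s}$ with $s\in T_\chi$ form a basis of $V_\chi$, and every $w\in V_\chi$ satisfies*
$$w=\sum_{s\in T_\chi}w(s)\,\varphi_{\chi,s}. \tag{4}$$

*Proof.* The definition gives $\varphi_{\chi,s}(gu)=\chi(g)\varphi_{\chi,s}(u)$ for $g\in G_e$. For an idempotent $f<e$, the element $efu$ is fixed by $f$, so it lies outside $H_e$, and $\varphi_{\chi,s}(fu)=0$. Thus $\varphi_{\chi,s}\in V_\chi$. Also $\varphi_{\chi,s}(t)=\delta_{s,t}$ for $t\in T_\chi$.

It remains to show that a function $w\in V_\chi$ vanishing on $T_\chi$ is zero. Each $t\in T_e\setminus T_\chi$ is fixed by some $g\in G_e$ with $\chi(g)\neq1$, so $w(t)=0$. Thus $w$ vanishes on $T_e$, and hence on $H_e$. If $u\in eS\setminus H_e$, then $u^+<e$, so $w(u)=w(u^+u)=0$. Finally, $w(u)=w(eu)=0$ for every $u\in S$. $\square$

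For $w\in V_\chi$, apply (4) first to $\tau_vw$ and then to each $\tau_sw$. This gives
$$
w(uv)=\sum_{s,t\in T_\chi}\varphi_{\chi,s}(u)\,w(st)\,\varphi_{\chi,t}(v)\qquad(u,v\in S). \tag{5}
$$
Write $B(w)=[w(st)]_{s,t\in T_\chi}$ for the middle matrix. By the definitions, $B(\varphi_{\chi,z_\chi})=A(\chi)$.

### 3.3. The determinant of a block

**Lemma 2.** *For every $w\in V_\chi$, we have $\det B(w)=\det A(\chi)\cdot w(z_\chi)^{|T_\chi|}$.*

*Proof.* Put $z=z_\chi$ and $n=|T_\chi|=\dim V_\chi$. We show that
$$w(z)^n\det B(w')=w'(z)^n\det B(w)\qquad(w,w'\in V_\chi). \tag{6}$$
The lemma is the case $w'=\varphi_{\chi,z}$.

If both determinants vanish, (6) holds. So by symmetry we may assume that $\det B(w)\ne0$. By (4), row $s$ of $B(w)$ is the coordinate vector of $\tau_sw$. These translates therefore form a basis of $V_\chi$, and $w'=Lw$ for some operator
$$L=\sum_{t\in T_\chi}a_t\tau_t\quad\text{on }V_\chi.$$
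Since $L\tau_sw=\tau_sw'$, we have $\det B(w')=\det L\cdot\det B(w)$.

On $V_\chi$, the operator $\tau_e$ is the identity. The other $\tau_t$ in the sum commute and are nilpotent by (2). So $L-a_eI$ is nilpotent, and
$$\det B(w')=a_e^{\,n}\det B(w).$$
For $t\in T_\chi\setminus\{e\}$ we have $tz\in eS\setminus G_eT_\chi$, so $w(tz)=0$ by (4). Therefore
$$w'(z)=\sum_{t\in T_\chi}a_tw(tz)=a_ew(z).$$
The last two displays give (6). $\square$

### 3.4. Proof of (b) and (c)

Now let $\chi$ range over the characters of all the groups $G_e$, with $e$ always denoting the idempotent belonging to $\chi$. Let $F$ be the matrix with rows indexed by the pairs $(\chi,s)$, $s\in T_\chi$, and columns indexed by $S$, whose row $(\chi,s)$ has entry $\chi(g)$ at $gs$ and vanishes outside $G_es$.

The orbits $G_es$ partition $S$. For a fixed $s\in T_e$, the characters $\chi$ with $s\in T_\chi$ are exactly the characters of $G_e/\operatorname{Stab}(s)$. So $F$, grouped by orbits, is block diagonal, and its blocks are the character tables of these groups. In particular $F$ is square, and orthogonality gives
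$$F\overline F^{\,\mathsf T}=\Delta:=\operatorname{diag}\big(|G_es|\big)_{(\chi,s)}.$$
The matrix $\overline F$ arises from $F$ by the $N$ row exchanges $(\chi,s)\leftrightarrow(\overline\chi,s)$. Since $\det Z=1$, the matrix $P=FZ$ satisfies
$$(\det P)^2=(-1)^N\prod_{(\chi,s)}|G_es|. \tag{7}$$

By (1), an element $t\in G_es$ satisfies $t\le u$ exactly when $t=eu$. So row $(\chi,s)$ of $P$ is the function $\varphi_{\chi,s}$. Regard $x$ as a row vector and put
$$c=xP^{-1}=xZ^{-1}\overline F^{\,\mathsf T}\Delta^{-1}.$$
Then
$$x=\sum_\chi w_\chi,\qquad\text{where }w_\chi=\sum_{s\in T_\chi}c_{\chi,s}\varphi_{\chi,s}\in V_\chi.$$
The formula for $c$ expresses $c_{\chi,s}$ as an average over the orbit $G_es$. Rewriting it as an average over $G_e$ gives
$$
w_\chi(z_\chi)=c_{\chi,z_\chi}
=\frac1{|G_e|}\sum_{g\in G_e}\overline{\chi(g)}\,(xZ^{-1})_{gz_\chi}
=\frac{\ell_\chi}{|G_e|}. \tag{8}
$$

Summing (5) for $w=w_\chi$ over all $\chi$, we obtain
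$$[x(uv)]_{u,v\in S}=P^{\mathsf T}\Big(\bigoplus_\chi B(w_\chi)\Big)P.$$
By Lemma 2 and (8),
$$
\theta_S=(\det P)^2\prod_\chi\det A(\chi)\Big(\frac{\ell_\chi}{|G_e|}\Big)^{|T_\chi|}.
$$
Substituting (7) gives (3), which proves (b).

For (c), recall that annihilating elements always exist. If $T_\chi$ has a second one $z'\neq z_\chi$, then $z't\notin G_ez_\chi$ for every $t\in T_\chi$, including $t=e$. So row $z'$ of $A(\chi)$ is zero, and $\theta_S=0$ by (b). $\blacksquare$

## 4. Remarks

**An example.** Let $S=\mathbb Z/4\mathbb Z$ under multiplication. Then $E=\{0,1\}$, $G_1=\{1,3\}$, $T_0=\{0\}$, $T_1=\{1,2\}$ and $N=0$. The data in (3) are as follows.

| Character | $T_\chi$ | Orbit factor | $\det A(\chi)$ | $\ell_\chi$ |
|---|---|---|---|---|
| trivial on $G_0$ | $\{0\}$ | $1$ | $1$ | $x_0$ |
| trivial on $G_1$ | $\{1,2\}$ | $1/2$ | $-1$ | $2(x_2-x_0)$ |
| nontrivial on $G_1$ | $\{1\}$ | $1$ | $1$ | $x_1-x_3$ |

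Thus $\theta_S=-2x_0(x_2-x_0)^2(x_1-x_3)$, which agrees with direct expansion.

**Other fields.** Read $\overline\chi$ as $\chi^{-1}$, and "non-real" as $\chi\ne\chi^{-1}$. The proof then works over any field $K$ containing a primitive $m$-th root of unity, where $m$ is the least common multiple of the exponents of the groups $G_e$. Applying it over $K(x_u:u\in S)$ gives (3) as a polynomial identity, even when $K$ is finite.

## References

1. K. Conrad, *The origin of representation theory*, Enseign. Math. (2) **44** (1998), 361–392.
2. B. Lindström, *Determinants on semilattices*, Proc. Amer. Math. Soc. **20** (1969), 207–208.
3. B. Mourrain, *Polynomial-exponential decomposition from moments*, arXiv:1609.05720.
4. W. Murray, *Bilinear forms on Frobenius algebras*, J. Algebra **293** (2005), 89–101; arXiv:1401.6486.
5. M. H. Shahzamanian, *The determinant of finite semigroups of the pseudovariety ECom*, J. Algebra Appl. (2025), doi:10.1142/S0219498825502731; arXiv:2302.04316.
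6. M. H. Shahzamanian, *Homogeneous weights on semigroup algebras of finite commutative semigroups*, arXiv:2608.13180 (2026).
7. B. Steinberg, *Factoring the Dedekind–Frobenius determinant of a semigroup*, J. Algebra **605** (2022), 1–36; arXiv:2108.02166.
8. H. S. Wilf, *Hadamard determinants, Möbius functions, and the chromatic number of a graph*, Bull. Amer. Math. Soc. **74** (1968), 960–964.
9. J. A. Wood, *Factoring the semigroup determinant of a finite commutative chain ring*, in: Coding Theory, Cryptography and Related Areas (Guanajuato, 1998), Springer, 2000, 249–259.
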